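\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Upper bounds with an iterated logarithm on the length function for covering codes with covering radius $R$ and codimension less than $2R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
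Let $\ell_q(r,R)$ be the minimum length of a linear code over $\F_q$ with codimension $r$ and covering radius $R$. For fixed $r$ and $R$, counting gives $\ell_q(r,R)\ge cq^{(r-R)/R}$. When $R<r<2R$ and $q$ is prime, the known upper bounds exceed this by a factor of order $\sqrt[R]{\ln q}$. We lower this order for every codimension in the range except $r=R+1$. Let $R+2\le r<2R$, let $\ln_\kappa$ be the $\kappa$-fold iterated logarithm, and put $\kappa=\max\{2,\,R+1-\lceil 2R/(r-R)\rceil\}$. For large $q$ we prove
\begin{align*}
&(a)~\ell_q(r,R)\le cq^{(r-R)/R}\cdot\sqrt[R]{\ln_\kappa q},~~q\text{ is a prime or the square of a prime};\\
&(b)~\ell_q(r,R)\le cq^{(r-R)/R}\cdot\sqrt[R]{\ln p+\ln_\kappa q},~~q\text{ is any power of a prime }p.
\end{align*}
Here $c$ depends only on $r$ and $R$. Thus $\ln q$ is always replaced by $\ln\ln q$ or less for prime $q$, and for $r\ge R+3$ the number of logarithms grows linearly with $R$.

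The codes correspond to $(R-1)$-saturating sets in $\PG(r-1,q)$. One construction covers all points whose coordinates satisfy no unusually short integer relation. A second one, based on the geometry of numbers, covers the hyperplanes given by the short relations. The two are then applied alternately on a tower of scales.

\section{Introduction}

Let $\F_q$ be the field with $q=p^h$ elements, $p$ prime. An $[n,n-r]_qR$ code is a linear code over $\F_q$ of length $n$, codimension $r$, and covering radius $R$. For the theory of covering codes we refer to \cite{CHLS,DGMP}.

\begin{definition}
A set $S\subseteq\F_q^r$ \emph{covers} a vector if this vector is a linear combination of at most $R$ elements of $S$. A code has \emph{covering radius} $R$ if the columns of its parity check matrix cover $\F_q^r$ and no smaller value of $R$ would do. The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which an $[n,n-r]_qR$ code exists.
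\end{definition}

Viewed as points of the projective space $\PG(r-1,q)$, these columns form an \emph{$(R-1)$-saturating set}. Hence $\ell_q(r,R)$ equals the smallest size $s_q(r-1,R-1)$ of such a set. Counting linear combinations gives
\begin{equation}\label{eq:low}
\ell_q(r,R)=s_q(r-1,R-1)\ge cq^{(r-R)/R}.
\end{equation}
Whether \eqref{eq:low} has the right order for all $q$ is a basic question of the subject, see \cite{DGMP,DMP21,Denaux}.

This paper deals with the range $R<r<2R$. Codes from this range are the usual starting codes for the lift-constructions. They are hard to build, since a set of size about $q^{(r-R)/R}$ is too small to contain a line. Subgeometries can take the place of lines when $\F_q$ has a subfield of the right order. Without such a subfield, the best bounds come from random or greedy choices and have the form
\begin{equation}\label{eq:old}
\ell_q(r,R)\le cq^{(r-R)/R}\cdot\sqrt[R]{\ln q}.
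\end{equation}
In \cite{DMP21} the factor $\sqrt[R]{\ln q}$ is described as the price of allowing an arbitrary $q$.

We show that for $R+2\le r<2R$ almost all of this price can be avoided, even over prime fields. The logarithm in \eqref{eq:old} is replaced by an iterated logarithm, see Theorem \ref{th:main}. As far as we know, this is the first improvement of the order of \eqref{eq:old} for prime $q$ and any pair $R<r<2R$.

We outline the method for prime $q$. Put $s=r-R$ and write the vectors of $\F_q^r$ as $(x,y)$ with $x\in\F_q^R$, $y\in\F_q^s$. Let $e_1,\dots,e_R$ be the standard basis of $\F_q^R$. The vectors $(e_j,a)$, $a\in A_j$, cover $(x,y)$ if $y\in x_1A_1+\dots+x_RA_R$. For random sets $A_j$, the factor $\ln q$ comes from a union bound over all $(x,y)$.

In Construction A, each $A_j$ is instead a union of random translates of a box of small integers. Suppose that $x$ satisfies no integer relation $z\cdot x=0$ with $z$ in certain boxes of volume at most $q/K$. Then only a coarse picture of the lattice of relations matters, and the union bound costs $\ln K$. The other vectors lie in $O(q/K)$ hyperplanes. These hyperplanes have bases taken from small common sets, so Construction B covers them all together and gains a power of $K$. If $K$ is a power of $\ln q$, this gain pays for a random choice, and $\ln q$ becomes $\ln\ln q$. Further logarithms come from boxes with very unequal sides. A relation with a small nonzero coefficient leaves few possibilities for the change of coordinates in Construction B, and Construction A can be applied again after each of them.

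Several tools are classical. Lemma \ref{lem:short} is a variant of the theorems of Minkowski and Mahler on successive minima \cite{Cassels,Mahler}. Taking a union bound over coarse classes is the usual idea behind $\varepsilon$-nets \cite{HW}. Covering most of a space and then treating a structured remainder recursively is familiar from \cite{KSV}.

The paper is organized as follows. Section \ref{sec:known} recalls the known bounds, and Section \ref{sec:main} states the new ones. Section \ref{sec:tools} collects the tools. Constructions A and B are given in Sections \ref{sec:A} and \ref{sec:B}. In Section \ref{sec:iter} they are combined and the main theorem is proved. Section \ref{sec:lift} passes to growing codimension.

\section{The known upper bounds for $R<r<2R$}\label{sec:known}

\subsection{Bounds for special $q$}

The order \eqref{eq:low} is attained if $q=(q')^R$ for a prime power $q'$, and more generally if $q$ is an $R'$-th power with $R'=R/\gcd(r,R)$; see \cite{DGMP,Denaux}. For $q=(q')^R$, Denaux \cite{Denaux} obtains the leading coefficient $R(R+1)/2$. For $R<r<2R$, none of these results applies to prime $q$.

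\subsection{Bounds for arbitrary $q$}

For $(r,R)=(3,2)$, bounds of the form \eqref{eq:old} are proved in \cite{Kovacs,BST,Nagy}. For $r=R+1$ and $R\ge3$ they are due to Davydov, Marcugini and Pambianco \cite{DMP21,DMP23}. For $(r,R)=(5,3)$, computer search gives \eqref{eq:old} with $c=2.884$ when $11\le q\le839$, see \cite[Section 2.1]{DMP21}. For all fixed $r>R\ge2$, the complete arcs of Schillewaert and Verstra\"ete \cite[Theorem 1.9]{SV} give
\[
\ell_q(r,R)\le(1+o(1))\sqrt[R]{r(R-1)(R-1)!}\cdot q^{(r-R)/R}\cdot\sqrt[R]{\ln q}.
\]

\section{The main new results}\label{sec:main}

\begin{notation}\label{not}
We fix $R\ge3$ and $r=R+s$ with $2\le s\le R-1$, and we put
\[
N=q^{s/R},\qquad \xi=\frac{s}{2R},\qquad k=\max\Big\{0,\,R-1-\Big\lceil\frac{2R}{s}\Big\rceil\Big\},\qquad\kappa=k+2.
\]
Also, $\ln_1q=\ln q$ and $\ln_{i+1}q=\ln(\ln_iq)$. The letter $C$ denotes positive constants that depend only on $r$ and $R$ and may change from one occurrence to the next. The same holds for the constants in $O(\cdot)$. The number $q$ is always large in terms of $r$ and $R$.
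\end{notation}

\begin{theorem}\label{th:main}
Let $R+2\le r<2R$. There are constants $c$ and $q_0$, depending only on $r$ and $R$, such that the following holds for every prime power $q=p^h>q_0$.
\begin{description}
\item[(i)] If $h<2R/(r-R)$, in particular if $q=p$ or $q=p^2$, then
\begin{equation}\label{eq:i}
\ell_q(r,R)=s_q(r-1,R-1)\le cq^{(r-R)/R}\cdot\sqrt[R]{\ln_\kappa q}.
\end{equation}
\item[(ii)] For every $h$,
\begin{equation}\label{eq:ii}
\ell_q(r,R)=s_q(r-1,R-1)\le cq^{(r-R)/R}\cdot\sqrt[R]{\ln p+\ln_\kappa q}.
\end{equation}
\end{description}
\end{theorem}

We always have $\kappa\ge2$, and $\kappa>R/3$ if $r\ge R+3$. For example, for prime $q$,
\[
\ell_q(5,3)\le cq^{2/3}\sqrt[3]{\ln\ln q},\qquad
\ell_q(9,5)\le cq^{4/5}\sqrt[5]{\ln\ln\ln q},\qquad
\ell_q(15,10)\le cq^{1/2}\sqrt[10]{\ln_7q}.
\]
By (ii), the same bounds hold for the large powers of any fixed prime. In these cases the covering density of the codes is $O(\ln_\kappa q)$, whereas \eqref{eq:old} gives $O(\ln q)$.

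\begin{remark}
The theorem does not reach the lower bound \eqref{eq:low}. It says nothing about $r=R+1$, since Construction B needs $s\ge2$. For fixed $h\ge2R/s$ and growing $p$, part (ii) has the same order as \eqref{eq:old}.
\end{remark}

\section{Random sets, boxes, and short vectors}\label{sec:tools}

\subsection{Random sets}

It is enough to cover all but a polynomially small part of the space.

\begin{lemma}\label{lem:amp}
Fix $\eta>0$. Let $S\subseteq\F_q^r$ cover all but at most $q^{r-\eta}$ vectors, and let $\#S\le N\ln q$. Then $\ell_q(r,R)\le\lceil(r+1)/\eta\rceil\,\#S$ for large $q$.
\end{lemma}

\begin{proof}
Take the union of the images of $S$ under $m=\lceil(r+1)/\eta\rceil$ independent random elements of $\mathrm{GL}_r(\F_q)$. A given nonzero vector stays uncovered with probability at most $(2q^{-\eta})^m<q^{-r}$. So some such union covers $\F_q^r$. The combinations of $R-1$ of its elements give only $o(q^r)$ vectors, so the covering radius is exactly $R$.
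\end{proof}

Let $\Omega_1,\dots,\Omega_R$ be finite sets. We call $\EE\subseteq\Omega_1\times\dots\times\Omega_R$ \emph{$(\rho,\nu)$-regular} if, for every $j$ and every choice of the other $R-1$ coordinates, the proportion of elements of $\Omega_j$ that complete this choice to a member of $\EE$ lies between $\rho/\nu$ and $\nu\rho$.

\begin{lemma}\label{lem:janson}
Let at most $H$ sets $\EE$ be given, $H\ge2$, all $(\rho,\nu)$-regular with $\nu=O(1)$. Let $m_j\le\#\Omega_j$, and suppose that each of $m_1,\dots,m_R$ and $\rho m_1\cdots m_R$ is at least $C\ln H$, with $C$ large enough. Then there are sets $Y_j\subseteq\Omega_j$ with $\#Y_j\le2Rm_j$ such that $Y_1\times\dots\times Y_R$ meets every $\EE$.
\end{lemma}

\begin{proof}
Put each element of $\Omega_j$ into $Y_j$ independently with probability $m_j/\#\Omega_j$. By Markov's inequality, all the size bounds hold with probability at least $1/2$.

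Fix $\EE$, and let $\mu$ be the expected number of its members in $\prod Y_j$. Then $\mu\ge\rho\prod m_j/\nu$. Let $\Delta$ be the expected number of ordered pairs of such members that agree in at least one coordinate, equal pairs included. Janson's inequality \cite[Theorem 2.18(ii)]{JLR} states that $\prod Y_j$ misses $\EE$ with probability at most $\exp(-\mu^2/\Delta)$. The pairs that agree exactly on a nonempty proper set $I$ of coordinates contribute at most $\mu\nu\rho\prod_{j\notin I}m_j$ to $\Delta$. Therefore
\[
\Delta\le\mu+2^R\nu^2\mu^2/\min_jm_j.
\]
So the probability is less than $1/(2H)$, and a union bound completes the proof.
\end{proof}

\begin{corollary}\label{cor:random}
Let $1\le u\le s$. Let $C\ln q\le m_j\le q$ and $m_1\cdots m_R\ge Cq^u\ln q$, with $C$ large enough. Then there are sets $A_j\subseteq\F_q^u$ with $\#A_j\le2Rm_j$ such that $\sum_j\alpha_jA_j=\F_q^u$ for all $\alpha\in(\F_q^*)^R$.
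\end{corollary}

\begin{proof}
Take $\Omega_j=\F_q^u$. Each of the at most $q^{R+u}$ equations $\sum\alpha_ja_j=y$ defines a $(q^{-u},1)$-regular set.
\end{proof}

For $u=s$, the set $\bigcup_j\{e_j\}\times A_j$ covers every $(x,y)$ with $x\in(\F_q^*)^R$. By Lemma \ref{lem:amp} this gives \eqref{eq:old}, which implies \eqref{eq:ii} when $h$ is bounded. So a sequence of counterexamples to Theorem \ref{th:main}(ii) would have $h\to\infty$. From now on we assume in part (ii) that $h\to\infty$.

\subsection{Boxes}

We treat the two parts of the theorem together, using a ring $\OO$ with an absolute value and a homomorphism $\OO\to\F_q$.
\begin{itemize}
\item In part (i), $\OO=\mathbb Z$ has the usual absolute value and maps onto $\F_p\subseteq\F_q$. We put $g=3$.
\item In part (ii), $\OO=\F_p[X]$, $|a|=p^{\deg a}$, and $\F_q$ is the quotient of $\OO$ by an irreducible polynomial of degree $h$. We put $g=p$.
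\end{itemize}
In both cases $\ln g=o(\ln q)$. A submodule of $\OO^m$ of finite index has a basis, and its index is the absolute value of the determinant of this basis. Every element of the fraction field is within distance $1$ of $\OO$.

We write $a\lesssim b$ if $a\le(g\ln q)^{O(1)}b$, and $a\approx b$ if $a\lesssim b\lesssim a$. Such factors are $q^{o(1)}$. In part (i) we have $p=q^{1/h}$ with $1/h>\xi$. Hence, in both parts,
\begin{equation}\label{eq:nonzero}
\text{an element }a\in\OO\text{ with }0<|a|\lesssim q^\xi\text{ has nonzero image in }\F_q.
\end{equation}

For $t\ge0$ let $B(t)=\{a\in\OO:|a|\le t\}$. Then
\begin{equation}\label{eq:ball}
t\le\#B(t)\le g\max\{1,t\}.
\end{equation}
A \emph{box} with sides $\bt=(t_1,\dots,t_m)$ is the set $B(\bt)=B(t_1)\times\dots\times B(t_m)$. For a box $E\subset\OO^m$ and a positive integer $i$, we denote by $iE$ the sumset $E+\dots+E$ with $i$ terms. We have $iB(\bt)\subseteq B(i\bt)$ and $\#(iE)\le i^m\#E$. If all the sides are positive, we put $\|a\|_{\bt}=\max_j|a_j|/t_j$.

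For $\alpha\in\F_q^R$ define $\phi_\alpha:\OO^R\to\F_q$ by $\phi_\alpha(a)=\sum\alpha_ja_j$, and let $\Lambda_\alpha$ be its kernel. A nonzero element of $\Lambda_\alpha$ is a \emph{relation} for $\alpha$.

\subsection{Short vectors}

\begin{lemma}\label{lem:short}
Let $1\le m\le R$, let $W\subseteq\OO^m$ be a submodule of finite index $d$, and let $\beta_1,\dots,\beta_m>0$. There are $v^{(1)},\dots,v^{(m)}\in W$ such that the numbers $D_j=|v^{(j)}_j|$ are at least $1$ and
\[
|v^{(j)}_i|\le\min\{D_i,\ \beta_jD_j/\beta_i\},\qquad\prod_jD_j\le Cd,\qquad0<|\det(v_i^{(j)})|\le Cd.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(2\cdot m!)$. We choose distinct indices $j_1,\dots,j_m$, and the vectors with these indices, one at a time. At step $a$, let $W_a$ be the set of nonzero $v\in W$ with $|v_{j_b}|\le\delta D_{j_b}$ for all $b<a$. It is nonempty, since $W$ contains a nonzero multiple of each unit vector. Let $\mu_a$ be the minimum on $W_a$ of
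\[
f_a(v)=\max\{\beta_i|v_i|:i\ne j_1,\dots,j_{a-1}\}.
\]
Take a minimizing vector, let $j_a$ be an index at which its maximum is attained, and call the vector $v^{(j_a)}$. Thus $\mu_a=\beta_{j_a}D_{j_a}$.

Clearly $\mu_1>0$. If $a>1$ and $v\in W_a$, then $f_{a-1}(v)\ge\mu_{a-1}$, while $\beta_{j_{a-1}}|v_{j_{a-1}}|\le\delta\mu_{a-1}$. Hence $f_a(v)\ge\mu_{a-1}$, and $0<\mu_1\le\dots\le\mu_m$. This gives $D_j\ge1$ and the bounds on $|v_i^{(j)}|$.

By the last step, no nonzero $v\in W$ has $|v_i|\le\delta D_i$ for all $i$. So the box with sides $\delta D_i/2$ injects into $\OO^m/W$, and $\prod(\delta D_i/2)\le d$ by \eqref{eq:ball}.

The diagonal term of the determinant has absolute value $\prod D_j$. Every other term has a factor $v^{(j_a)}_{j_b}$ with $b<a$, so its absolute value is at most $\delta\prod D_j$. Hence $|\det|$ lies between $\frac12\prod D_j$ and $\frac32\prod D_j$.
\end{proof}

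\begin{corollary}\label{cor:short}
Let $t_1\cdots t_R=q/K$ with $1\le K\lesssim1$, and let $\alpha$ have no relation in $B(\bt)$. Then every element of $\F_q$ equals $\phi_\alpha(a)$ for some $a$ with $\|a\|_{\bt}\le CK$. Moreover, $\Lambda_\alpha$ has a basis of vectors of norm at most $CK$.
\end{corollary}

\begin{proof}
The map $\phi_\alpha$ is injective on $B(\bt/2)$, so its image has at least $q/(2^RK)$ elements. In part (i) the image is a subgroup of index less than $p$. In part (ii) it is a nonzero ideal. So $\phi_\alpha$ is onto and $\Lambda_\alpha$ has index $q$.

Apply Lemma \ref{lem:short} with $\beta_j=1/t_j$. The norms $\|v^{(j)}\|_{\bt}=D_j/t_j$ exceed $1$ and have product at most $CK$. So each of them is at most $CK$. Any vector of $\OO^R$ is congruent modulo $\Lambda_\alpha$ to a vector $\sum c_jv^{(j)}$ with $c_j$ in the fraction field and $|c_j|\le1$. This proves the first claim. The usual triangular basis of $\Lambda_\alpha$ relative to $v^{(1)},\dots,v^{(R)}$ consists of vectors of the same form, which proves the second.
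\end{proof}

\section{Construction A: vectors without short relations}\label{sec:A}

Let $\bn=(n_1,\dots,n_R)$ have product $q$, and let $K>1$. The \emph{test boxes} of $\bn$ and $K$ are $T_0=B(\bn/K)$ and $T_1,\dots,T_R$, where $T_i$ has the side $n_iK^{5R-6}$ in coordinate $i$ and the side $n_j/K^5$ in each coordinate $j\ne i$. The product of the sides is $q/K^R$ for $T_0$ and $q/K$ for the others.

\begin{proposition}\label{prop:A}
Let $1\le u\le s$ and $\max\{g,C\}\le K\lesssim1$, with $C$ large enough. For $l=1,\dots,u$ let $\bn_l=(n_{l1},\dots,n_{lR})$ have product $q$ and all entries at least $K^5$. Put $P_j=\prod_ln_{lj}$. Then there are sets $A_j\subseteq\F_q^u$ with
\[
\#A_j\le CP_j\sqrt[R]{\ln K}
\]
such that $\sum_j\alpha_jA_j=\F_q^u$ for every $\alpha\in\F_q^R$ that has no relation in any test box of any $\bn_l$.
\end{proposition}

\begin{proof}
Call such $\alpha$ \emph{good}. Put
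\[
Q_{lj}=B(n_{lj}/K^3),\qquad F_{lj}=B(n_{lj}K^{5R-4}),\qquad Q_l=\prod_jQ_{lj},\qquad\Omega_j=\prod_l2F_{lj}.
\]
We view an element $\omega$ of $\Omega_1\times\dots\times\Omega_R$ as a $u\times R$ matrix with rows $\omega_l\in\OO^R$. For good $\alpha$ and $y\in\F_q^u$ let
\[
\EE(\alpha,y)=\{\omega:\ y_l-\phi_\alpha(\omega_l)\in\phi_\alpha(2Q_l)\text{ for all }l\}.
\]

\emph{Step 1: these sets are regular.} Fix $l$ and $i$. Let $E$ be the box obtained from $Q_l$ by replacing its $i$-th factor with $F_{li}$. The sides of $E$ are $K^2$ times those of $T_i$, so $\phi_\alpha(E)=\F_q$ by Corollary \ref{cor:short}.

We claim that every fibre of $\phi_\alpha$ on $2E$ has between $\#E/q$ and $3^R\#E/q$ elements. For the lower bound, take a largest fibre on $E$ and translate it by a suitable element of $E$. For the upper bound, translate a fibre on $2E$ by $q$ elements of $E$ with distinct images. The translates are disjoint subsets of $3E$.

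Given $y'\in\F_q$, we count the elements $f\in2F_{li}$ with $y'-\alpha_if\in\phi_\alpha(2Q_l)$. Since $4Q_l\subseteq T_0$, the map $\phi_\alpha$ is injective on $2Q_l$. So we may count instead the pairs $(f,a)\in2F_{li}\times2Q_l$ with $\alpha_if+\phi_\alpha(a)=y'$. There are between $\#Q_{li}$ and $2\#Q_{li}$ values of $a_i$. For each of them, the remaining unknowns form a fibre of $\phi_\alpha$ on $2E$. As $\#Q_{li}\cdot\#E=\#F_{li}\cdot\#Q_l$, the proportion of suitable $f$ lies between $\frac12\#Q_l/q$ and $2\cdot3^R\#Q_l/q$. Multiplying over $l$, we see that $\EE(\alpha,y)$ is $(\rho,O(1))$-regular with
\[
\rho=q^{-u}\prod_{l,j}\#Q_{lj}.
\]

\emph{Step 2: only $K^{O(1)}$ pairs $(\alpha,y)$ matter.} Write $\|\cdot\|_l$ for $\|\cdot\|_{\bn_l}$. For every pair $(\alpha,y)$ with $\alpha$ good and every $l$, Corollary \ref{cor:short} applied to $T_0$ provides a basis $b_{l1},\dots,b_{lR}$ of $\Lambda_\alpha$ and a vector $b_{l0}$ with $\phi_\alpha(b_{l0})=y_l$, all of norm $\|\cdot\|_l$ at most $K^R$. Fix these vectors. The determinant of the basis has absolute value $q=\prod_jn_{lj}$. By Cramer's rule, a vector of $\Lambda_\alpha$ of norm at most $K^{5R}$ has coordinates of absolute value at most $K^{R^2+5R}$ in this basis.

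Put $\varepsilon=K^{-R^2-5R-4}$. Call $(\alpha,y)$ and $(\alpha',y')$ \emph{close} if $\|b_{li}-b'_{li}\|_l\le\varepsilon$ for all $l$ and $0\le i\le R$. Take a maximal family of pairs no two of which are close, and call its members \emph{representatives}. The balls of radius $\varepsilon/2$ around their tuples $(b_{li})$ are disjoint and lie in a ball of radius $2K^R$. By \eqref{eq:ball}, the number of representatives is at most
\[
(4gK^R/\varepsilon)^{uR(R+1)}=K^{O(1)}.
\]

Let $(\alpha,y)$ be close to a representative $(\alpha',y')$, and let $\omega\in\EE(\alpha',y')$. For each $l$ there is $a\in2Q_l$ with $b'_{l0}-\omega_l-a\in\Lambda_{\alpha'}$. This vector has norm at most $K^{5R}$, so it equals $\sum_{i\ge1}c_ib'_{li}$ with $|c_i|\le K^{R^2+5R}$. Put
\[
a'=(b_{l0}-b'_{l0})-\sum_{i\ge1}c_i(b_{li}-b'_{li}).
\]
Then $\|a'\|_l\le(R+1)K^{-4}\le K^{-3}$, so $a'\in Q_l$. Also, $b_{l0}-\omega_l-a-a'=\sum_{i\ge1}c_ib_{li}\in\Lambda_\alpha$. Therefore
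\begin{equation}\label{eq:transfer}
y_l\in\phi_\alpha(\omega_l+3Q_l)\quad\text{for all }l.
\end{equation}

\emph{Step 3: the choice of the sets.} Let $M=\sqrt[R]{C_1\ln K}$ with a large constant $C_1$, and put $m_j=MP_j/\prod_l\#Q_{lj}$. By \eqref{eq:ball} and $g\le K$,
\[
K^2\le m_j\le MK^{3u}\le\#\Omega_j,\qquad\rho m_1\cdots m_R=C_1\ln K.
\]
By Lemma \ref{lem:janson}, there are $Y_j\subseteq\Omega_j$ with $\#Y_j\le2Rm_j$ such that $\prod Y_j$ meets $\EE(\alpha',y')$ for every representative. Let $A_j$ be the image in $\F_q^u$ of $Y_j+\prod_l3Q_{lj}$. Then $\#A_j\le2R\cdot3^uMP_j$, and \eqref{eq:transfer} gives $y\in\sum\alpha_jA_j$ for all good $\alpha$ and all $y$.
\end{proof}

\section{Construction B: hyperplanes given by short relations}\label{sec:B}

\subsection{Common bases for a family of hyperplanes}

Let $\bt=(t_1,\dots,t_R)$, where each $t_j$ is either $0$ or satisfies $1\le t_j\lesssim q^\xi$. Let $\pi$, the \emph{pivot}, be the index of a smallest nonzero entry. Let $\vol(\bt)$ be the product of the nonzero entries. Put
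\begin{align*}
Z(\bt,\pi)&=\{z\in B(\bt):z_\pi\ne0\},\\
U(\bt,\pi)&=\{(x,y)\in\F_q^R\times\F_q^s:\ z\cdot x=0\text{ for some }z\in Z(\bt,\pi)\}.
\end{align*}
By \eqref{eq:nonzero} and \eqref{eq:ball}, the set $U(\bt,\pi)$ is a union of at most $g^R\vol(\bt)$ hyperplanes. Let $J=\{j\ne\pi:t_j\ne0\}$.

\begin{lemma}\label{lem:span}
Let $J\ne\emptyset$. The set $Z(\bt,\pi)$ can be split into at most $(C\ln(2t_\pi))^R$ classes, called \emph{types}. For each type there are numbers $D_j\ge1$, $j\in J$, with $\prod D_j\le Ct_\pi$, and sets $V_j\subset\OO^R$, $j\ne\pi$, with the properties below. Here the \emph{loads} are $\lambda_j=t_jD_j$ for $j\in J$ and $\lambda_j=1$ otherwise, so that $\prod_{j=1}^R\lambda_j\le C\vol(\bt)$.
\begin{description}
\item[(i)] For every $z$ of the type, there are $v^{(j)}\in V_j$, $j\ne\pi$, whose images form a basis of $\{x\in\F_q^R:z\cdot x=0\}$. The matrix $(v_i^{(j)})_{i,j\ne\pi}$ has entries in $B(Ct_\pi)$ and is invertible over $\F_q$.
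\item[(ii)] $\#V_j\le Cg^R\lambda_j$ for all $j\ne\pi$.
\item[(iii)] $\#V_j\le Cg^R\lambda_j\max\{1,\lambda_j/t_i\}/D_i$ for all $i,j\in J$.
\end{description}
\end{lemma}

\begin{proof}
For $z\in Z(\bt,\pi)$, the module
\[
W=\Big\{v\in\OO^J:\ z_\pi\text{ divides }\sum_{i\in J}z_iv_i\Big\}
\]
has index at most $|z_\pi|$. Apply Lemma \ref{lem:short} with $\beta_j=t_j$. Round $|z_\pi|$ and the resulting numbers $D_j$ up to powers of $2$, and denote the rounded values by $d$ and $D_j$. These values define the type of $z$. We have $\prod D_j\le Cd\le2Ct_\pi$, which also bounds the number of types.

Extend each $v^{(j)}$, $j\in J$, to a vector of $\OO^R$ by setting $v^{(j)}_\pi=-\sum_{i\in J}z_iv^{(j)}_i/z_\pi$ and putting zeros in the other coordinates. Then $z\cdot v^{(j)}=0$, and $v^{(j)}$ lies in the box $V_j$ given by
\[
|v_i|\le\min\{D_i,\lambda_j/t_i\}\ \ (i\in J),\qquad|v_\pi|\le2R\lambda_j/d,\qquad v_i=0\text{ otherwise}.
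\]
This box depends only on the type. Since $d\le2t_\pi\le2\lambda_j$, its side in coordinate $\pi$ is at least $1$. Now (ii) and (iii) follow from \eqref{eq:ball} and $\prod D_i\le Cd$. For $j\notin J\cup\{\pi\}$ take $v^{(j)}=e_j$ and $V_j=\{e_j\}$.

The determinant in (i) is nonzero in $\OO$ and has absolute value at most $Ct_\pi$. By \eqref{eq:nonzero}, it is nonzero in $\F_q$, and so is $z_\pi$. This proves (i).
\end{proof}

\subsection{The covering set}\label{sub:glue}

Fix a type. Write $y=(y_1,y')$ with $y_1\in\F_q$ and $y'\in\F_q^{s-1}$. Given sets $A_1,\dots,A_R\subseteq\F_q^{s-1}$, form
\begin{equation}\label{eq:B}
S=\big(\{0\}\times\{1\}\times A_\pi\big)\cup\bigcup_{j\ne\pi}\big(V_j\times\{0\}\times A_j\big)\subseteq\F_q^r,
\end{equation}
where $V_j$ is identified with its image in $\F_q^R$. By Lemma \ref{lem:span}(ii),
\begin{equation}\label{eq:sizeB}
\#S\le Cg^R\max_j(\lambda_j\#A_j).
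\end{equation}

Let $z$ be of the given type and let $z\cdot x=0$. Write $x=\sum_{j\ne\pi}\alpha_jv^{(j)}$ and put $\alpha_\pi=y_1$. Then
\begin{equation}\label{eq:coverB}
S\text{ covers }(x,y)\text{ whenever }y'\in\alpha_1A_1+\dots+\alpha_RA_R.
\end{equation}
The numbers $\alpha_j$, $j\ne\pi$, are found by solving $x_i=\sum_{j\ne\pi}\alpha_jv_i^{(j)}$, $i\ne\pi$. These equations make sense for every $x$ and define an invertible linear map
\begin{equation}\label{eq:psi}
\Psi:\F_q^r\to\F_q^r,\qquad(x,y_1,y')\mapsto(\alpha,x_\pi,y').
\end{equation}
It depends only on the matrix in Lemma \ref{lem:span}(i). So \emph{at most $(Cgt_\pi)^{R^2}$ maps $\Psi$ occur}, however many hyperplanes the family has.

\section{Upper bounds on the length function $\ell_q(R+s,R)$}\label{sec:iter}

\subsection{The sides of the boxes}

On the circle $\mathbb R/\mathbb Z$ take the arcs $I_l=[\frac{l-1}s,\frac{l+1}s)$, $1\le l\le s$, and $I'_j=[\frac{j-1}R,\frac jR)$, $1\le j\le R$. Every point lies in exactly two arcs $I_l$. Define an $s\times R$ matrix by
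\[
\xi_{lj}=\tfrac s2\cdot\mathrm{length}(I_l\cap I'_j).
\]
Its row sums are $1$, its column sums are $s/R$, and $0\le\xi_{lj}\le\xi$. Since $s<R$, each row has at least three positive entries. It has at most $\lceil2R/s\rceil+1$ of them, and hence at least $k$ zeros.

Join row $l$ to column $j$ when $\xi_{lj}>0$. This bipartite graph is connected, and it stays connected when any one row is deleted. Indeed, the remaining arcs $I_l$ still cover the circle, and consecutive ones overlap.

In each row choose $k$ zero entries and give them the \emph{levels} $1,\dots,k$. All other entries get the level $k+1$. Denote the level of the entry $(l,j)$ by $\sigma_{lj}$.

Put $\Gamma=20R^3$ and
\[
w_i=\max\{g,\ln_{k+1-i}q\}\ \ (0\le i\le k),\qquad w_{k+1}=w_k,\qquad L_i=w_i^{\Gamma^{2i+1}},\qquad K_i=L_i^\Gamma.
\]
All these numbers are $\approx1$, and $w_0\to\infty$. We have
\begin{equation}\label{eq:scales}
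L_{i+1}\ge K_i^\Gamma\ \ (0\le i\le k),\qquad\ln K_i\le Cw_{i-1}\ \ (1\le i\le k).
\end{equation}

\begin{definition}
Let $0\le i\le k$. An \emph{$i$-array} is an array $(n_{lj})$, defined on all $s$ rows or on all rows but one, in which every row has product $q$ and
\[
n_{lj}=L_{\max\{\sigma_{lj},\,i+1\}}\ \text{ if }\xi_{lj}=0,\qquad n_{lj}\approx q^{\xi_{lj}}\ \text{ if }\xi_{lj}>0.
\]
\end{definition}

All entries of an $i$-array are at least $K_i^5$. So Proposition \ref{prop:A} applies to its rows with $K=K_i$.

\begin{lemma}\label{lem:array}
Let $\mathcal R$ consist of all rows or of all rows but one. Let $P_j\approx\prod_{l\in\mathcal R}q^{\xi_{lj}}$ and $\prod_jP_j=q^{\#\mathcal R}$. For each $i$ there is an $i$-array on $\mathcal R$ with column products $P_j$.
\end{lemma}

\begin{proof}
Start with the prescribed values at the zero entries and with $q^{\xi_{lj}}$ at the positive ones. Every row product and column product differs from the required one by a factor $\approx1$. The product of these factors over the rows equals their product over the columns. Take a spanning tree of the bipartite graph and remove its leaves one at a time. At each removal, correct the product at the leaf by changing the entry on its edge. The last vertex is then correct as well, and every entry has changed by a factor $\approx1$.
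\end{proof}

\subsection{The vectors missed by Construction A}

Let $\eta$ be the least of $\xi/4$ and the positive numbers $\xi_{lj}$. A subset of $\F_q^r$ is \emph{negligible} if its size is $\lesssim q^{r-\eta}$. A union of $(g\ln q)^{O(1)}$ negligible sets is negligible. The process below has at most $k+2$ nested steps, so the relations $\lesssim$ and $\approx$ involve only finitely many constants. The choice of $\Gamma$ does not depend on them.

\begin{definition}\label{def:level}
Let $1\le i\le k+1$. A set $U(\bt,\pi)$ has \emph{level $i$ and gain $G$} if
\begin{description}
\item[(a)] for some row $l$, we have $\max\{1,t_j\}\approx q^{\xi_{lj}}$ for all $j$;
\item[(b)] $\vol(\bt)\le q/G$ and $L_{i-1}^{1/2}\le G\le L_i$;
\item[(c)] $t_\pi\le L_i^2$ in the case $i\le k$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:split}
Let $T$ be a test box of $K_i$ and of row $l$ of an $i$-array. The set of $(x,y)$ such that $x$ has a relation in $T$ is a union of $R$ sets $U(\bt,\pi)$. Each of them is negligible, or has some level $i'>i$ and a gain $G\ge K_i$.
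\end{lemma}

\begin{proof}
The sides of $T$ are at least $1$, and their product is at most $q/K_i$. They differ from the numbers $n_{lj}$ by factors of at most $K_i^{5R}\le L_{i+1}^{1/2}$. Order the coordinates by increasing side. For each $\pi$, obtain $\bt$ from the sides of $T$ by replacing those before $\pi$ with $0$. A nonzero $z\in T$ lies in $Z(\bt,\pi)$, where $\pi$ is its first nonzero coordinate. This gives the $R$ sets.

If a side with $\xi_{lj}>0$ has been replaced, then $\vol(\bt)\lesssim q^{1-\eta}$ and $U(\bt,\pi)$ is negligible. Otherwise (a) holds. Put $i'=\max\{\sigma_{l\pi},i+1\}$. If $i'\le k$, then $n_{l\pi}=L_{i'}$, and (c) holds.

If $i'=i+1$, then (b) holds with $G=K_i$. Let $i'\ge i+2$. The coordinate of level $i'-1$ has a side between $L_{i'-1}^{1/2}$ and $L_{i'-1}^{3/2}$, while $t_\pi\ge L_{i'}^{1/2}>L_{i'-1}^{3/2}$. So this side has been replaced with $0$, and (b) holds with $G=L_{i'-1}^{1/2}\ge K_i$.
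\end{proof}

\subsection{An iterative process}

\begin{proposition}\label{prop:iter}
A set $U(\bt,\pi)$ of any level $i$ and gain $G$ can be covered, apart from a negligible subset, by a set of at most $NG^{-1/(2R)}$ vectors.
\end{proposition}

\begin{proof}
We use downward induction on $i$. Let $l$ be the row from Definition \ref{def:level}(a). It has at least three positive entries, so $\#J\ge2$. We apply Lemma \ref{lem:span} and consider the types separately. For each type, $\prod\lambda_j\le Cq/G$.

\emph{The level $i=k+1$.} Here $G\ge w_k^{\Gamma/2}$ with $w_k=\max\{g,\ln q\}$, and there are at most $(C\ln q)^R$ types.

Suppose first that some load $\lambda_a$ exceeds $q^{7\xi/4}$. We have $\lambda_a=t_aD_a$ with $t_a\lesssim q^\xi$ and $D_a\le Ct_\pi\lesssim q^\xi$. Hence $t_a\gtrsim q^{3\xi/4}$ and $D_a\gtrsim q^{3\xi/4}$. Take $j\in J\setminus\{a\}$. Then $D_j\le Ct_\pi/D_a\lesssim q^{\xi/4}$, and so $\lambda_j/t_a\lesssim q^{\xi/2}$. By Lemma \ref{lem:span}(iii), $\#V_j\lesssim\lambda_jq^{-\xi/4}$. A hyperplane is determined by a basis, so the number of hyperplanes of this type is at most $\prod_{b\ne\pi}\#V_b\lesssim q^{1-\xi/4}$. Their union is negligible.

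Now suppose that all loads are at most $q^{7\xi/4}$. Put $m_j=NG^{-2/(3R)}/\lambda_j$. Since $N=q^{2\xi}$, we have $q^{\xi/4}\lesssim m_j\le q$. Also,
\[
m_1\cdots m_R\ge q^{s-1}G^{1/3}/C.
\]
So Corollary \ref{cor:random} applies with $u=s-1$. Use the resulting sets $A_j$ in \eqref{eq:B}. By \eqref{eq:coverB}, we cover all vectors of the hyperplanes of this type, except those with some $\alpha_j=0$. The exceptions make up a proportion at most $R/q$ of each of at most $g^Rq$ hyperplanes, so they form a negligible set. By \eqref{eq:sizeB}, all types together use at most
\[
C(g\ln q)^RNG^{-2/(3R)}\le NG^{-1/(2R)}
\]
vectors, because $G^{1/(6R)}\ge w_k^{5R}$.

\emph{The levels $i\le k$.} Write $w=w_{i-1}$, so that $G\ge w^{\Gamma/2}$. By Definition \ref{def:level}(c) and \eqref{eq:scales}, there are at most $w^{R+1}$ types. Fix one. We have $t_\pi\approx1$, hence $\xi_{l\pi}=0$ and $D_j\approx1$. Therefore $\lambda_j\approx q^{\xi_{lj}}$ for all $j$. Put
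\[
N'=\Big(q^{s-1}\prod_j\lambda_j\Big)^{1/R}\le CNG^{-1/R},\qquad P_j=N'/\lambda_j.
\]
Then $P_j\approx q^{s/R-\xi_{lj}}$ and $\prod P_j=q^{s-1}$. By Lemma \ref{lem:array}, there is an $i$-array on the rows other than $l$ with column products $P_j$. Apply Proposition \ref{prop:A} to it with $u=s-1$ and $K=K_i$, and use the resulting sets $A_j$ in \eqref{eq:B}. By \eqref{eq:sizeB} and \eqref{eq:scales}, all types together use at most
\begin{equation}\label{eq:half}
w^{R+1}\cdot Cg^R\sqrt[R]{\ln K_i}\cdot NG^{-1/R}\le w^{2R+3}NG^{-1/R}\le\tfrac12NG^{-1/(2R)}
\end{equation}
vectors, because $G^{1/(2R)}\ge w^{5R^2}$.

Let $(x,y)\in U(\bt,\pi)$ be still uncovered. By \eqref{eq:coverB}, its coefficient vector $\alpha$ has a relation in one of the test boxes used for its type. So $(x,y)\in\Psi^{-1}(U')$, where $\Psi$ is one of the maps \eqref{eq:psi} and $U'$ is one of the sets given by Lemma \ref{lem:split}. There are at most $(Cgt_\pi)^{R^2}\le L_i^{3R^2}$ maps $\Psi$. Over all types, there are at most $Cw^{R+1}\le L_i$ sets $U'$.

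Each $U'$ is negligible or has a level greater than $i$ and a gain at least $K_i$. By induction, it can be covered up to a negligible set by at most $NK_i^{-1/(2R)}=NL_i^{-10R^2}$ vectors. The same is true of $\Psi^{-1}(U')$, since $\Psi$ is linear and invertible. As $G\le L_i$, all these sets together need at most
\[
L_i^{3R^2+1}\cdot NL_i^{-10R^2}\le\tfrac12NG^{-1/(2R)}
\]
vectors. They leave a union of $(g\ln q)^{O(1)}$ negligible sets. Adding \eqref{eq:half} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:array}, there is a $0$-array on all $s$ rows in which every column has product $N$. Apply Proposition \ref{prop:A} to it with $u=s$ and $K=K_0$. The set $\bigcup_j\{e_j\}\times A_j$ has at most $CN\sqrt[R]{\ln K_0}$ elements. It covers every $(x,y)$ such that $x$ has no relation in any of the $s(R+1)$ test boxes.

By Lemma \ref{lem:split} and Proposition \ref{prop:iter}, at most $CN$ further vectors cover the rest, apart from a negligible set. This set has at most $q^{r-\eta/2}$ elements. Finally,
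\[
\ln K_0=\Gamma^2\ln w_0\le C(\ln g+\ln_{k+2}q).
\]
Lemma \ref{lem:amp} now gives
\[
\ell_q(r,R)\le CN\sqrt[R]{\ln g+\ln_\kappa q}.
\]
This is \eqref{eq:i} for $g=3$ and \eqref{eq:ii} for $g=p$.
\end{proof}

\section{Upper bounds on the length function $\ell_q(tR+s,R)$}\label{sec:lift}

The codes of Theorem \ref{th:main} are short enough to start the following lift-construction.

\begin{proposition}[{\cite{Dav95,DGMP}, in the form of \cite[Proposition 8.1]{DMP21}}]
If an $[n_0,n_0-r_0]_qR$ code with $n_0\le q+1$ exists, then for every $m\ge1$ there is a code with covering radius $R$, codimension $r_0+Rm$, and length $n_0q^m+R(q^{m+1}-1)/(q-1)$.
\end{proposition}

\begin{corollary}
Let $2\le s\le R-1$, and let $\kappa$ be as in Notation \ref{not}. The bounds \eqref{eq:i} and \eqref{eq:ii}, under the same conditions on $q$ as for codimension $R+s$, hold for all $r=tR+s$, $t\ge1$. The constants $c$ and $q_0$ can be chosen independently of $t$.
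\end{corollary}

\begin{proof}
Since $s<R$, we have $n_0=\ell_q(R+s,R)\le q+1$ for large $q$. For $t\ge2$, take $m=t-1$. The length is at most $(n_0+2R)q^{t-1}$, and $q^{s/R}q^{t-1}=q^{(r-R)/R}$.
\end{proof}

\end{document}
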